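\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\hh}{\hat h_{\BQ}}
\newcommand{\cub}[2]{\left(\frac{#1}{#2}\right)_{3}}
\newcommand{\matrixx}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Yin's Gross--Zagier formula]{A short proof of Yin's
Gross--Zagier formula for the $4,7$ cases of Sylvester's conjecture}
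\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p\equiv 4,7\bmod 9$ and $i=1,2$, Yin expressed the central
derivative of the $L$-function of $y^2=x^3+p^{2i}/4$ through the height of a CM
point attached to a newform with cubic nebentypus. We give a shorter proof. A
cubic twist turns the point into a Heegner cycle on an elliptic curve over
$\BQ$. No local integral at $p$ is then needed, and the integral at $3$ can be
read off from classical symmetries of a newform. We also correct the congruence
that selects the point from a conjugate pair.
\end{abstract}

\maketitle

\section{Introduction}

Sylvester's conjecture predicts that every prime $p\equiv4,7,8\bmod 9$ is a sum
of two rational cubes. The classes $4$ and $7$ were announced by Elkies
\cite{Elkies}. Dasgupta and Voight \cite{DV} proved them when $3$ is not a cube
modulo $p$, and Hu, Shu and Yin \cite{HSY} computed the heights of their points.
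Yin \cite{Yin26} settled both classes with a new CM point, and found its
Gross--Zagier formula in \cite{YinGZ}. Burungale and Tian \cite{BT} have since
settled the class $8$. Our aim is a simpler proof of the formula of
\cite{YinGZ}.

We first recall Yin's point. Let $p\equiv4,7\bmod9$ be a prime and let $i=1$ or
$2$. Put $\omega=(-1+\sqrt{-3})/2$ and $K=\BQ(\omega)$, and write
$p=\varpi\bar\varpi$ with $\varpi\equiv1\bmod3$. Let $E_D$ be the curve
$y^2=x^3+D^2/4$. Its Hecke character is
$(\alpha)\mapsto\overline{\cub{D}{\alpha}}\,\alpha$ for $\alpha\equiv1\bmod3$.
The theta series $f=\sum a_kq^k$ of the character of $E_{\varpi^i}$ is a newform
of weight $2$ and level $N=3^np$, where
\[
n=2\ \text{ if }p^i\equiv4\bmod9,\qquad n=3\ \text{ if }p^i\equiv7\bmod9 .
\]
Let $\Lambda_f$ be the period lattice of $dx/2y$ on $E_{\bar\varpi^i}$. The
modular parametrization of \cite{Yin26,YinGZ} is
\[
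\varphi:X_1(N)\longrightarrow E_{\bar\varpi^i}=\BC/\Lambda_f,\qquad
\tau\longmapsto z_f(\tau)=\sum_{k\ge1}\frac{a_k}{k}q^k .
\]
Let $\phi:E_{\bar\varpi^i}\to E_{p^i}$ be the isomorphism
$(x,y)\mapsto(\sqrt[3]{\varpi^{2i}}\,x,\varpi^iy)$. Exchanging $\varpi$ and
$\bar\varpi$ defines $\varphi^c$ and $\phi^c$. For an integer $r$ with
$3p\mid r^2-r+1$, put
\[
\tau_r=\frac{-1}{3(\omega+r)},\qquad
Z_r=\begin{cases}
\phi\circ\varphi(\tau_r),&-r\equiv\omega^2\bmod\bar\varpi,\\
\phi^c\circ\varphi^c(\tau_r),&-r\equiv\omega^2\bmod\varpi .
\end{cases}
\]
Exactly one of the two congruences holds. For $D\in\{1,p,p^2\}$ let $\Omega_D$
be the real N\'eron period of $E_D$. Let $\hh$ be the N\'eron--Tate height with
base field $\BQ$, normalized as in the Birch and Swinnerton-Dyer conjecture.

\begin{theorem}[Yin]\label{main}
For every such $r$,
\[
\frac{L'(E_{p^i},1)}{\Omega_{p^i}}=2^{\delta(p^i)}\,\hh(Z_r),\qquad
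\delta(p^i)=\begin{cases}0,&p^i\equiv4\bmod9,\\-1,&p^i\equiv7\bmod9.\end{cases}
\]
The other one of the points $\phi\circ\varphi(\tau_r)$ and
$\phi^c\circ\varphi^c(\tau_r)$ is torsion.
\end{theorem}

\begin{remark}
The July 2026 version of \cite{YinGZ} states the formula for
$\phi\circ\varphi(\tau_r)$ with $-r\equiv\omega^2\bmod\varpi$. With the
definitions printed there, which are the ones above, this congruence must be
read modulo $\bar\varpi$. Taken literally it selects the torsion point, by
Lemma~\ref{rotation}; see also Remark~\ref{example}. Only the labelling is
affected, and Theorem~\ref{main} gives the heights of both points for all $r$.
\end{remark}

Both proofs start from the general formula of Yuan, Zhang and Zhang \cite{YZZ},
in the form given by Cai, Shu and Tian \cite{CST14}. Yin applies it to the
abelian surface attached to $f$ and a character that is not a ring class
character. He then evaluates three local integrals, by means of the Whittaker
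model, the Kirillov model and minimal vectors respectively.

We use instead that $f$ is a cubic twist of the newform of $E_{p^{2i}}/\BQ$. The
classical twisting identity writes $\varphi(\tau_r)$ as a weighted sum over the
points $\tau_r+k/p$ of $X_0(Np)$. This is a Heegner cycle for a ring class
character, and at $p$ it has exactly the standard form of \cite{CST14}. So no
integral at $p$ arises. The integral at $3$ is a sum of six terms, determined by
the relation $1+\omega+\omega^2=0$, two matrix identities and a root number. We
use no model of a local representation and no result of \cite{YinGZ}. From
\cite{Yin26} we need only the parametrization $\varphi$, which is part of the
statement.

Some of the ingredients have appeared before. The symmetries and the matrix
decomposition in Lemmas~\ref{shift} and \ref{rotation} are adapted from
\cite[\S\S3--4]{Yin26}, where it is also observed that one of the two points is
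torsion. Describing the action of $\omega\in K_3^\times$ by modular automorphisms
is a device of \cite{CST17}. The computations of periods and volumes are of the
same kind as those in \cite{HSY,YinGZ}.

Section~\ref{sec:cm} moves the CM point to $E_{p^{2i}}$. Section~\ref{sec:gz}
proves Theorem~\ref{main}, granting the value of the integral at $3$, which is
found in Section~\ref{sec:local}.

\section{The CM point}\label{sec:cm}

Put $m=p^i$, $M=Np$, $w=r^2-r+1$ and
\[
u(x)=\matrixx{1}{x}{0}{1},\qquad v(x)=\matrixx{1}{0}{x}{1}.
\]
The point $\tau_r$ is fixed by $\iota(K^\times)$, where $\iota:K\to M_2(\BQ)$ is
the embedding with
\[
\iota(\omega)=\matrixx{-r}{-1/3}{3w}{r-1}.
\]
From now on, points of the curves $E_D$ are taken modulo torsion. They form
$K$-vector spaces, and $\hh(\alpha P)=|\alpha|^2\hh(P)$ for $\alpha\in K$ and
algebraic $P$.

\subsection{Two newforms}
Let $\mu=\cub{\cdot}{\varpi}^{i}$. On $\BZ$ it is a cubic Dirichlet character of
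conductor $p$. We have
\begin{equation}\label{symbols}
\zeta:=\mu(\omega)=\omega^{i(p-1)/3}=\omega^{n-1},\qquad
\cub{\bar\varpi}{\varpi}=\cub{\varpi}{\bar\varpi}=1 .
\end{equation}
Indeed, the last two symbols are equal by cubic reciprocity, and they are also
complex conjugate. By reciprocity again, $f$ is the theta series of
$(\alpha)\mapsto\bar\mu(\alpha)\alpha$, where generators are always taken
$\equiv1\bmod3$. Hence $a_p=\bar\varpi$, and $f|\gamma=\bar\mu(d)f$ for
$\gamma\in\Gamma_0(N)$ with lower right entry $d$ \cite[\S4.8]{Miyake}.

Define
\begin{equation}\label{chi}
\psi_1((\alpha))=\alpha,\qquad
\chi((\alpha))=\cub{m}{\alpha}=\mu(\alpha)\bar\mu(\bar\alpha).
\end{equation}
The Hecke characters of $E_1$, $E_m$ and $A:=E_{m^2}$ are $\psi_1$,
$\psi_1\chi^2$ and $\psi_1\chi$. The expression
$\mu(\alpha)\bar\mu(\bar\alpha)\alpha$ is odd in $\alpha$, and it is invariant
under $\alpha\mapsto\omega\alpha$ exactly when $n=2$. So $\psi_1\chi$ has
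conductor $(\sqrt{-3})^{n-1}p$, and the newform $g=\sum b_kq^k$ of $A$ has level
$\Gamma_0(M)$. Since $\mu(\alpha\bar\alpha)\chi((\alpha))=\bar\mu(\alpha)$, we get
\begin{equation}\label{twist}
a_k=\mu(k)b_k\qquad(p\nmid k).
\end{equation}

Fix any modular parametrization $\Phi:X_0(M)\to A$ over $\BQ$ with
$\Phi(\infty)=0$. Write $A(\BC)=\BC/\Lambda_g$, scaling the lattice so that
$\Phi(\tau)$ is the class of $z_g(\tau)=\sum b_kq^k/k$. Both $\Lambda_f$ and
$\Lambda_g$ are free $\CO_K$-modules of rank one. By the Manin--Drinfeld theorem,
$\varphi$ and $\Phi$ send cusps to torsion points. In particular, for
$\gamma\in\SL_2(\BQ)$ and $j\in\BZ$,
\begin{equation}\label{MD}
f|\gamma=\omega^jf\quad\Longrightarrow\quad
\varphi(\gamma\tau)=\omega^j\varphi(\tau).
\end{equation}

\subsection{Symmetries}

\begin{lemma}\label{shift}
Let $h$ be $f$ or $g$, and let $N_h$ be its level. Then $h|u(1/3)=\omega h$ and
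$h|v(N_h/3)=\omega^{-1}h$.
\end{lemma}

\begin{proof}
Ideals prime to $3$ have norm $\equiv1\bmod3$, so $h\in q\BC[[q^3]]$. This gives
the first formula. Let $W$ be the Fricke matrix of level $N_h$. Then $h|W$ is a
multiple of the newform with conjugate coefficients, so it also lies in
$q\BC[[q^3]]$. Now use $v(N_h/3)=Wu(-1/3)W^{-1}$.
\end{proof}

We have $\tau_{r-3p}=v(9p)\tau_r$, and $N/3$ divides $9p$. By \eqref{MD}, the
heights of $\varphi(\tau_r)$ and $\varphi^c(\tau_r)$ therefore depend only on
$r\bmod3p$. As $r\equiv2\bmod3$, Hensel's lemma allows us to assume from now on
that
\begin{equation}\label{normal}
p^2\mid w\quad\text{and}\quad r\equiv5\bmod9,\qquad\text{so that}\quad
w\equiv3\bmod9 .
\end{equation}
Let $\rho\in\{\varpi,\bar\varpi\}$ be the prime dividing $r+\omega^2$. Since
$w=(r+\omega)(r+\omega^2)$,
\begin{equation}\label{rho}
-r\equiv\bar\omega,\qquad r-1\equiv\omega\pmod{\rho^2}.
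\end{equation}

\begin{lemma}\label{rotation}
We have $g|\iota(\omega)=\zeta^{-1}g$ and
$f|\iota(\omega)=\zeta^{-1}\bar\mu(r-1)f$. If $-r\equiv\omega^2\bmod\varpi$, then
$\varphi(\tau_r)$ is torsion.
\end{lemma}

\begin{proof}
Consider
\[
u(1/3)\iota(\omega)=\matrixx{(r-1)^2}{(r-2)/3}{3w}{r-1}.
\]
For $n=2$ this matrix lies in $\Gamma_0(M)$. For $n=3$ it does so after we
subtract $M/3=9p^2$ times the first row from the second, by \eqref{normal}. Thus
\[
\gamma=v(M/3)^{2-n}u(1/3)\iota(\omega)\in\Gamma_0(M),
\]
with lower right entry $\equiv r-1\bmod p$. By Lemma~\ref{shift} and
$p\equiv1\bmod3$, we have $h|\gamma=\omega^{n-1}h|\iota(\omega)$ for $h=f,g$.
This gives both formulas.

If $\rho=\varpi$, then $\mu(r-1)=\zeta$, so $f|\iota(\omega)=\zeta f$. As
$\iota(\omega)$ fixes $\tau_r$, \eqref{MD} gives $(1-\zeta)\varphi(\tau_r)=0$.
\end{proof}

\subsection{Twisting the point}
Put $P_k=\Phi(\tau_r+k/p)$ for $k\in\BF_p^\times$, and
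\[
Q=\sum_k\bar\mu(k)P_k,\qquad Q^c=\sum_k\mu(k)P_k,\qquad
e_p=|1-\varpi^{-1}|^2 .
\]
Write $\Vol(\Lambda)$ for the area of $\BC/\Lambda$.

\begin{proposition}\label{compare}
We have
\[
\Vol(\Lambda_g)\,\hh(Q)=p\,e_p\Vol(\Lambda_f)\,\hh(\varphi(\tau_r)),
\]
and the same holds with $Q^c,\varphi^c$ in place of $Q,\varphi$.
\end{proposition}

\begin{proof}
We first show that $\varphi(p\tau_r)=\varphi(\tau_r)$. Write $\rho=x+y\omega$, so
that $3\mid y$. The matrix
\[
\gamma=\matrixx{1}{0}{0}{1/p}\iota(\rho)=\matrixx{x-yr}{-y/3}{3yw/p}{d},
\qquad pd=x+y(r-1),
\]
has determinant $1$ and sends $\tau_r$ to $p\tau_r$. By \eqref{rho},
$pd\equiv\rho\bmod\rho^2$. Hence $d\in\BZ$ and $d\bar\rho\equiv1\bmod\rho$, so $d$
is a cube modulo $p$ by \eqref{symbols}. Thus $\gamma\in\Gamma_0(N)$ and
$f|\gamma=f$, and \eqref{MD} applies.

Let $G$ be the Gauss sum of $\bar\mu$, so $|G|^2=p$. By \eqref{twist} and
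$a_{pk}=\bar\varpi a_k$, comparison of $q$-expansions gives
\begin{equation}\label{gauss}
\sum_k\bar\mu(k)\,z_g(\tau+k/p)=G\bigl(z_f(\tau)-\varpi^{-1}z_f(p\tau)\bigr).
\end{equation}
At a cusp the left side lies in $\BQ\Lambda_g$ and the right side in
$G\cdot\BQ\Lambda_f$. The common value is nonzero at some cusp, because a nonzero
cusp form has a nonzero period. So these two $K$-lines coincide, and
$\Lambda_g=\lambda G\Lambda_f$ for some $\lambda\in K^\times$.

Take $\tau=\tau_r$ in \eqref{gauss}. Division by $\lambda G$ is an isomorphism
$A\to E_{\bar\varpi^i}$, and it sends $Q$ to
$\lambda^{-1}(1-\varpi^{-1})\varphi(\tau_r)$. Hence
$\hh(Q)=|\lambda|^{-2}e_p\hh(\varphi(\tau_r))$, while
$\Vol(\Lambda_g)=p|\lambda|^2\Vol(\Lambda_f)$. This proves the first assertion.
For the second, exchange $\varpi$ and $\bar\varpi$. This conjugates $\mu|_\BZ$
and $\Lambda_f$, and leaves $g$ and $e_p$ unchanged.
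\end{proof}

\section{The explicit Gross--Zagier formula}\label{sec:gz}

We apply \cite{CST14} to the pair $(A,\chi)$. A superscript $(3p)$ means that the
Euler factors at $3$ and $p$ are removed. Archimedean factors are never included.

\begin{proposition}\label{Lvalue}
$L^{(3p)\prime}(1,A,\chi)=e_p\,L(E_1,1)\,L'(E_m,1)$.
\end{proposition}

\begin{proof}
Conjugation of ideals inverts $\chi$, so
\[
L(s,A,\chi)=L(s,\psi_1\chi\cdot\chi^{-1})L(s,\psi_1\chi\cdot\chi)
=L(E_1,s)L(E_m,s).
\]
The only nontrivial Euler factor at $3$ or $p$ is that of $E_1$ at $p$. Its value
at $s=1$ is $|1-\bar\varpi/p|^{-2}=e_p^{-1}$. Finally $L(E_m,1)=0$, because $E_p$
and $E_{p^2}$ have root number $-1$ \cite{BS}.
\end{proof}

We need $\chi$ as an idele class character. Since $K$ has class number one and
$\CO_K^\times\cong(\CO_K/3)^\times$,
\[
\widehat K^\times=K^\times\times V,\qquad
V=(1+3\CO_{K,3})\times\prod_{\ell\ne3}\CO_{K,\ell}^\times .
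\]
Let $R_0\subset M_2(\widehat\BZ)$ be the standard Eichler order of level $M$. By
\eqref{normal}, $\iota(V)\subset R_0^\times$. For $t\in\CO_{K,p}$ write
$\iota(t)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then
$p^2\mid c$, and by \eqref{rho} the entries $a,d$ are congruent to $\bar t,t$
modulo $\rho$. So $k(t)=a/d\bmod p$ defines a surjective homomorphism
$\CO_{K,p}^\times\to\BF_p^\times$, and \eqref{chi} becomes
\begin{equation}\label{idelic}
\chi(t)=\mu(k(t_p))^{\pm1}\qquad(t\in V),
\end{equation}
with a fixed sign that will not matter. It follows that $\chi$ is trivial on
$\widehat\BQ^\times$, that it has conductor exponent one at both primes above
$p$, and that $\chi_3(\omega)=\chi_p(\omega)^{-1}=\zeta^{\pm1}\neq1$. Thus $\chi$
is a ring class character of conductor $3p$.

We now state what we use from \cite[\S1B]{CST14}. For an open compact subgroup
$U\subset\GL_2(\BA_f)$, let $J_U$ be the Jacobian of the modular curve $X_U/\BQ$.
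Put
\[
\pi_A=\varinjlim_U\mathrm{Hom}_\BQ(J_U,A)\otimes\BQ .
\]
Its elements are viewed as maps $X_U\to A$ sending cusps to torsion points, and
$\GL_2(\BA_f)$ acts by right translation. The central character is trivial and
$\Phi$ is the new vector. There is an invariant symmetric pairing on $\pi_A$,
which we scale so that $(\Phi,\Phi)=\deg\Phi$.

Identify $K$ with $\iota(K)$. For our pair $(A,\chi)$, an order
$\CR\subset M_2(\BA_f)$ of discriminant $M$ is \emph{admissible} if
$\CR_\ell\supset\CO_{K,\ell}$ for $\ell\ne p$, and $\CR_p=R'\cap R''$ for maximal
orders with
\[
R'\cap K_p=\BZ_p+p\CO_{K,p},\qquad R''\cap K_p=\CO_{K,p}.
\]
(The further condition in \cite[Definition 1.3]{CST14} is automatic, as the two
components of $\chi_p$ have the same conductor.) Let $\Psi\in\pi_A$ be a nonzero
pure tensor fixed by $\CR_\ell^\times$ for all $\ell\neq3$. Using Haar measures of
total mass one, put
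\begin{align*}
\beta&=\int_{K_3^\times/\BQ_3^\times}\frac{(t\Psi,\Psi)}{(\Psi,\Psi)}
\chi_3(t)\,dt,\\
P_{\chi^{\pm1}}&=\frac{p-1}{3}\int_{\widehat K^\times/K^\times}
\Psi([\tau_r,t])\otimes\chi(t)^{\pm1}\,dt\ \in A(\overline\BQ)\otimes_\BZ\BC .
\end{align*}
Here $(p-1)/3$ is the class number of $\BZ+p\CO_K$. Let $\langle\ ,\ \rangle$ be
the $\BC$-bilinear extension of the pairing with $\langle P,P\rangle=\hh(P)$.

\begin{theorem}[{a case of \cite[Theorem 1.6]{CST14}}]\label{CST}
If $\beta\ne0$, then
\[
L^{(3p)\prime}(1,A,\chi)=\frac12\cdot
\frac{8\pi^2(g,g)_{\Gamma_0(M)}}{\sqrt3\,p}\cdot
\frac{\Vol(\CR^\times)}{\Vol(R_0^\times)}\cdot
\frac{2\langle P_\chi,P_{\chi^{-1}}\rangle}{(\Psi,\Psi)}\cdot\frac1\beta ,
\]
where $(g,g)_{\Gamma_0(M)}=\iint_{X_0(M)}|g|^2\,dx\,dy$.
\end{theorem}

In the notation of \cite{CST14}, we have $c=3p$, $c_1=p$, $u_1=1$,
$\Sigma=\{3,p\}$ and $\Sigma_1=\Sigma_D=S=\{3\}$. The height pairing over $K$ is
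$2\langle\ ,\ \rangle$, and the ratio of volumes converts our pairing on $\pi_A$
into $(\ ,\ )_{\CR^\times}$. The standard test vectors at $3$ are eigenvectors of
$K_3^\times$, with normalized integral $1$.

The root number hypothesis of \cite{CST14} is also satisfied. At infinity it is
automatic in weight $2$. At a prime $\ell$, by the theorem of Tunnell and Saito
\cite{Tunnell,Saito}, it says that $\pi_{A,\ell}\otimes\chi_\ell$ has a nonzero
$K_\ell^\times$-invariant functional. This always holds if $\pi_{A,\ell}$ is
unramified or $\ell$ splits in $K$. At $3$ it follows from $\beta\ne0$.

\subsection{The admissible order}
Let $\nu=u(-1/p)\in\GL_2(\BQ_p)$ and take $\Psi=\nu\Phi$. Then
$(\Psi,\Psi)=\deg\Phi$. For
$t=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\CO_{K,p}$ and
$k\in\BZ$,
\begin{equation}\label{orbit}
u(k/p)\,t\,\nu=\matrixx{a+kc/p}{b+(kd-a)/p-kc/p^2}{c}{d-c/p}.
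\end{equation}

For $\ell\nmid3p$ take $\CR_\ell=M_2(\BZ_\ell)$. At $p$ take
$\CR_p=\nu R_{0,p}\nu^{-1}$. This is the intersection of
\[
R'=\nu M_2(\BZ_p)\nu^{-1}\qquad\text{and}\qquad
R''=\matrixx{\BZ_p}{p^{-2}\BZ_p}{p^2\BZ_p}{\BZ_p},
\]
because $\nu$ is a unit of $R''$. Since $p^2\mid c$, the order $R''$ contains
$\CO_{K,p}$. By \eqref{orbit} with $k=1$, an element $t\in\CO_{K,p}$ lies in $R'$
exactly when $a\equiv d\bmod p$, that is, when $t\in\BZ_p+p\CO_{K,p}$.

At $3$ take $\CR_3=\CO_{K,3}+(\sqrt{-3})^n\CM$, where $\CM$ is a maximal order
containing $\CO_{K,3}$. As $\CM/\CO_{K,3}$ is free of rank one over $\CO_{K,3}$,
the index of $\CR_3$ in $\CM$ is $3^n$. So $\CR$ is admissible, and $\CR_3$ and
$R_{0,3}$ have the same additive volume. Their quotients by the radical are
$\BF_3$ and $\BF_3\times\BF_3$, so their units occupy the proportions $2/3$ and
$4/9$. Hence
\begin{equation}\label{volume}
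\Vol(\CR^\times)/\Vol(R_0^\times)=3/2 .
\end{equation}

\subsection{The Heegner cycle}
Let $t\in V$, and let $k$ be an integer representing $k(t_p)$. By \eqref{orbit},
$t_p\nu\in u(-k/p)R_{0,p}^\times$. Therefore
\[
\Psi([\tau_r,t])=\Phi([\tau_r,t\nu])=\Phi([\tau_r,u(-k/p)])=P_k .
\]
By \eqref{idelic}, the cycles $P_\chi$ and $P_{\chi^{-1}}$ are, in some order,
$\frac13\sum P_k\otimes\mu(k)$ and $\frac13\sum P_k\otimes\bar\mu(k)$. On the
$K$-vector space $A(\overline\BQ)\otimes\BQ$, the height pairing is the real part
of a Hermitian form $H$. Thus
\begin{equation}\label{height}
\begin{split}
\langle P_\chi,P_{\chi^{-1}}\rangle
&=\frac1{18}\sum_{k,l}\mu(k)\bar\mu(l)\bigl(H(P_k,P_l)+H(P_l,P_k)\bigr)\\
&=\frac1{18}\bigl(\hh(Q^c)+\hh(Q)\bigr).
\end{split}
\end{equation}

\subsection{The Petersson norm and the periods}
Pulling back the area form of $\BC/\Lambda_g$ by $\Phi$ gives
\begin{equation}\label{petersson}
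4\pi^2(g,g)_{\Gamma_0(M)}=\deg\Phi\cdot\Vol(\Lambda_g).
\end{equation}

For $D=1,p,p^2$ the model $y^2+Dy=x^3$ of $E_D$ has discriminant $-27D^4$. It is
therefore minimal with connected real locus, and $\Omega_D$ is the least positive
period of $dx/2y$. Write the period lattice of $E_1$ as $z_1\CO_K$. Its invariant
$g_3$ is $-1$, whereas $g_3(\CO_K)>0$. So $z_1^6<0$, we may take $z_1$ purely
imaginary, and $\Omega_1=\sqrt3\,|z_1|$. For any $D$, the lattice of $E_D$ is
$D^{-1/3}z_1\CO_K$. Hence $\Omega_m=m^{-1/3}\Omega_1$ and
\begin{equation}\label{area}
\Vol(\Lambda_f)=m^{-1/3}|z_1|^2\,\frac{\sqrt3}{2}
=\frac{\Omega_1\Omega_m}{2\sqrt3}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Proposition~\ref{local} below gives $\beta=2^{-\delta(m)}/4\neq0$. By
Lemma~\ref{rotation} and its conjugate, the point that is not chosen as $Z_r$ is
torsion. Isomorphisms preserve heights, so
\[
\hh(\varphi(\tau_r))+\hh(\varphi^c(\tau_r))=\hh(Z_r).
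\]
Insert \eqref{volume}, \eqref{height} and \eqref{petersson} into
Theorem~\ref{CST}. With Propositions~\ref{Lvalue} and \ref{compare} and
\eqref{area}, we obtain
\begin{align*}
e_p\,L(E_1,1)L'(E_m,1)
&=\frac{\sqrt3\,\Vol(\Lambda_g)}{18\,p\,\beta}\bigl(\hh(Q)+\hh(Q^c)\bigr)\\
&=\frac{\sqrt3\,e_p\Vol(\Lambda_f)}{18\,\beta}\,\hh(Z_r)
=\frac{e_p\,\Omega_1\Omega_m}{36\,\beta}\,\hh(Z_r).
\end{align*}
The curve $E_1$, of conductor $27$, has $L(E_1,1)=\Omega_1/9$ \cite{Cremona}.
Therefore
\[
\frac{L'(E_m,1)}{\Omega_m}=\frac{\hh(Z_r)}{4\beta}=2^{\delta(m)}\hh(Z_r),
\]
as claimed. \qed

\begin{remark}\label{example}
Here is a low-precision numerical illustration, which plays no part in the proof.
Take $p=7$, $i=2$ and $\varpi=1+3\omega$, so that
$f=q-2\omega^2q^4+\bar\varpi q^7-7q^{13}+\cdots$. For $r=5$ we have
$-r\equiv\omega^2\bmod\bar\varpi$ and $z_f(\tau_r)\approx0.94-0.45\sqrt{-1}$. Up
to a unit, this matches the point
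$(-12+\sqrt{-3},\,11+\frac{39}{2}\sqrt{-3})$ of $E_{49}$. Its height and
$L'(E_{49},1)/\Omega_{49}$ are both about $1.60$. For $r=-4$ we have
$-r\equiv\omega^2\bmod\varpi$ and $z_f(\tau_r)\approx0.36+0.85\sqrt{-1}$. This
matches $\Omega_1\bar\varpi^{-2/3}/3$, a point of order $3$.
\end{remark}

\section{The local Waldspurger integral at $3$}\label{sec:local}

\begin{proposition}\label{local}
We have $\beta=1/4$ if $n=2$, and $\beta=1/2$ if $n=3$.
\end{proposition}

\begin{proof}
In this proof, matrices act on $\pi_A$ through $\GL_2(\BQ_3)$. They commute with
$\nu$, so we may replace $\Psi$ by $\Phi$. Put $C(t)=(t\Phi,\Phi)/(\Phi,\Phi)$. The
pairing is symmetric and invariant, so $C(t^{-1})=C(t)$. Write
\[
\sigma=\iota(\omega),\qquad
\theta=\iota(\sqrt{-3})=\matrixx{1-2r}{-2/3}{6w}{2r-1}.
\]
Both $C$ and $\chi_3$ factor through $K_3^\times/\BQ_3^\times(1+3\CO_{K,3})$, a
group of order $6$ generated by $\sigma$ and $\theta$. As $\chi_3$ is cubic and
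$\theta^2=-3$, we have $\chi_3(\theta)=1$. Hence
\[
\beta=\frac{S_0+S_1}{6},\qquad
S_e=\sum_{j=0}^2C(\sigma^j\theta^e)\chi_3(\omega)^j ,
\]
where $\chi_3(\omega)$ is a primitive cube root of unity.

\emph{The sum $S_0$.} Consider the $\BQ$-morphism
$\Phi+\sigma\Phi+\sigma^2\Phi:X_U\to A$, for $U$ small enough. The rational matrix
$\iota(\omega)$ lies in $R_{0,\ell}^\times$ for every $\ell\ne3$. So the value of
this morphism at $[\tau,1]$ is $\sum_j\Phi(\iota(\omega)^{-j}\tau)$. This is
constant in $\tau$, since Lemma~\ref{rotation} gives
\[
\sum_jg|\iota(\omega)^{-j}=(1+\zeta+\zeta^2)g=0 .
\]
The Galois group of $\BQ$ permutes the geometric components of $X_U$
transitively, so the morphism is constant on each of them. It is therefore zero
in $\pi_A$. Pairing with $\Phi$ gives $C(\sigma)=C(\sigma^2)=-1/2$, and so
$S_0=3/2$.

\emph{The sum $S_1$ for $n=2$.} We saw in the proof of Lemma~\ref{rotation} that
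$u(1/3)\sigma\in R_{0,3}^\times$. Thus $\sigma\Phi=u(-1/3)\Phi$. On the other
hand $u(1/3)$ fixes $\theta\Phi$, because by \eqref{normal}
\[
\theta^{-1}u(1/3)\theta=1-\frac19\begin{pmatrix}1-2r\\6w\end{pmatrix}
\begin{pmatrix}6w&2r-1\end{pmatrix}\equiv1\pmod 9 .
\]
Hence $(\theta\Phi,\sigma\Phi)=(\theta\Phi,\Phi)$, that is,
$C(\sigma^{-1}\theta)=C(\theta)$. Taking inverses gives
$C(\sigma\theta)=C(\theta)$ as well. So $S_1=0$ and $\beta=1/4$.

\emph{The sum $S_1$ for $n=3$.} We have
\[
3\theta=\matrixx{0}{1}{27}{0}\matrixx{2w/3}{(2r-1)/9}{3(1-2r)}{-2},
\]
and the last matrix lies in $R_{0,3}^\times$ by \eqref{normal}. So $\theta$ acts
on $\Phi$ as the Atkin--Lehner involution at $3$. Its eigenvalue is the local root
number $\epsilon_3(A)$ \cite[\S3.2]{Schmidt}. The curve $A$ is isomorphic to $E_p$
or $E_{p^2}$, so its global root number $-\epsilon_3(A)\epsilon_p(A)$ is $-1$. Its
minimal discriminant has valuation $4$ or $8$ at $p$, so
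$\epsilon_p(A)=\left(\frac{-3}{p}\right)=1$ by \cite[Proposition 2]{Rohrlich}.
Hence $\theta\Phi=\Phi$. Therefore $S_1=S_0$ and $\beta=1/2$.
\end{proof}

\end{document}
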